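\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{examples*}{Examples}
\newtheorem*{question*}{Question}

\def\Z{\mathbb{Z}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\X{\mathfrak{X}}
\def\h{\mathbf{h}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\depth}{depth}

\title{The Golod property for products of ideals in codepth three}
\author{Claude}
\date{Autonomous unpublished manuscript}

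\begin{document}

\begin{abstract}
We prove that the product of any two proper ideals in a regular local ring of dimension at most three defines a Golod ring. This answers a question of Dao and De Stefani. More generally, if $\fa$, $\fb$ are proper ideals of an arbitrary Noetherian local ring $Q$ and $Q/\fa\fb$ has projective dimension at most three, then $Q \to Q/\fa\fb$ is a Golod homomorphism. We also show that, in a regular local ring of dimension at least four, every ideal generated by a regular sequence of length at least two has a multiple which is not Golod.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a commutative Noetherian local ring with maximal ideal $\n$ and residue field $k$. For a finitely generated $Q$-module $M$, write
\[
P^Q_M(t) = \sum_{i \geq 0} \dim_k \Tor^Q_i(M,k)\, t^i
\]
for its Poincar\'e series. If $R = Q/I$ with $I \subset \n^2$, then the coefficients of $P^R_k(t)$ are bounded above by those of
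\[
\frac{P^Q_k(t)}{1 - t\,(P^Q_R(t) - 1)}.
\]
When the two series agree, the map $Q \to R$ is called a Golod homomorphism. If in addition $Q$ is regular, then $R$ is called a Golod ring. The Poincar\'e series of all finitely generated modules over a Golod ring are rational and have a common denominator. We refer to \cite[\S 5]{av} for the basic theory.

Products of ideals are a classical source of Golod rings, and Welker asked whether every product of two proper homogeneous ideals in a polynomial ring is Golod. De Stefani \cite{ds} showed that this fails in four variables. The case of three variables was left undecided.

\begin{question*}[Dao and De Stefani \cite{dds}]
Does the product of any two proper ideals in three variables define a Golod ring?
\end{question*}

The following positive results on products are available in the literature.

\begin{examples*}
Let $Q$ be a regular local ring, or a polynomial ring over a field, and let $\fa$, $\fb$ be proper ideals, homogeneous in the second case. The ring $Q/\fa\fb$ is Golod under each of the conditions below.
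\begin{enumerate}
\item $\fa$ is principal, or $\fa\fb = \fa \cap \fb$; cf. Shamash \cite{shamash}, Herzog and Steurich \cite{hs}.
\item $Q$ is a polynomial ring over a field of characteristic zero, and $\fa$, $\fb$ are powers of the same ideal; cf. Herzog and Huneke \cite{hh}.
\item $Q$ is a polynomial ring in three variables, and $\fa$, $\fb$ are monomial ideals; cf. Dao and De Stefani \cite{dds}.
\item $\dim Q = 3$, and $\fa$ is either the maximal ideal or a complete intersection contained in $\fb$; cf. VandeBogert \cite{vdb}.
\end{enumerate}
\end{examples*}

Our purpose is to answer the question affirmatively, with no condition on the ideals or on the characteristic. The proof does not even require $Q$ to be regular.

\begin{customthm}{I}\label{main1}
Let $(Q,\n,k)$ be a local ring, let $\fa, \fb \subset \n$ be ideals and set $R = Q/\fa\fb$. If $\pd_Q R \leq 3$, then the following hold.
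\begin{enumerate}
\item $\Tor^Q_i(R,k) \cdot \Tor^Q_j(R,k) = 0$ for all $i, j \geq 1$.
\item The map $Q \to R$ is a Golod homomorphism.
\end{enumerate}
In particular, if $Q$ is regular of dimension at most three, then $R$ is a Golod ring.
\end{customthm}

The plan of the proof has a parallel in work of Gupta \cite{gupta} on Gorenstein rings, from which we take the use of chain derivations. He separates the top degree of the Koszul algebra from the rest. In embedding dimension three, the truncated algebra is Golod as soon as $\Ho_1 \cdot \Ho_1 = 0$, cf. \cite[Lemmas 4.2, 4.5]{gupta}, and what remains is the pairing $\Ho_1 \times \Ho_2 \to \Ho_3$ into the top degree. For a Gorenstein ring this pairing is perfect. Gupta combines that fact with Gulliksen's chain derivations to produce a Golod homomorphism from a hypersurface.

For a product of ideals one again has $\Ho_1 \cdot \Ho_1 = 0$, so everything depends on the same pairing. We show that it vanishes. A single nonzero value on the class of a generator $ab$ would force $\fa + \fb = (a,b)$, and this is incompatible with the exactness of the resolution at its last step. Chain derivations then lead from (1) to (2).

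One may ask whether it suffices that one of the factors be small. VandeBogert \cite{vdb} proved that an ideal of grade at least four always has a multiple which is not Golod, while by Example (1) a principal ideal never has one. Our second result decides the matter for all complete intersections.

\begin{customthm}{II}\label{main2}
Let $(Q,\n)$ be a regular local ring, and let $\fa$ be generated by a regular sequence in $\n$ of length $h \geq 1$. The following are equivalent.
\begin{enumerate}
\item The ring $Q/\fa\fb$ is Golod for every ideal $\fb \subset \n$.
\item $\dim Q \leq 3$ or $h = 1$.
\end{enumerate}
\end{customthm}

Thus the bound in Theorem \ref{main1} cannot be raised, even when one factor is generated by two variables. The new examples are those with $h = 2$ and $h = 3$. In each of them a product of two Koszul cycles is detected in the socle of a Gorenstein quotient.

The article is arranged as follows. Theorem \ref{main1} is proved in \S 2 and Theorem \ref{main2} in \S 3. In \S 4 we compute the Poincar\'e series and return to the examples listed above.

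Rings are commutative and Noetherian. The notation $(Q,\n,k)$ stands for a local ring together with its maximal ideal and residue field. DG algebras are associative and strictly graded commutative, and unadorned tensor products are taken over $Q$.

\section{The main result}

Throughout this section $(Q,\n,k)$ is an arbitrary local ring.

\subsection{Tate resolutions and chain derivations}
Let $\X = Q\langle T_1, T_2, \ldots \rangle$ be the acyclic closure of $k$ over $Q$, with the variables listed by non-decreasing degree. It is a DG algebra and a minimal free resolution of $k$. When $Q$ is regular, it is the Koszul complex on a minimal generating set of $\n$.

By Gulliksen's construction, cf. \cite[Theorem 1.6.2]{gl} and \cite[\S 6.3]{av}, there are $Q$-linear derivations $\eta_j$ of $\X$, compatible with divided powers and commuting with $\partial$ in the graded sense, such that
\[
\eta_j(T_j) = 1 \qquad \text{and} \qquad \eta_j(T_i) = 0 \quad \text{for } i < j.
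\]

\begin{lemma}\label{der}
Let $\tau \in k \otimes \X$ be a nonzero homogeneous element. Then some composite $\theta = \eta_{j_1} \cdots \eta_{j_s}$, with $s \geq 0$, maps $\tau$ to a nonzero element of $k$.
\end{lemma}

\begin{proof}
We use induction on the degree of $\tau$, the case of degree zero being clear. Let $T_j$ be the last variable occurring in $\tau$. Write $\tau = \sum_{i=0}^{m} \tau_i T_j^{(i)}$, where $m \geq 1$, $\tau_m \neq 0$ and each $\tau_i$ involves only earlier variables. Then $\eta_j^m(\tau) = \pm \tau_m$, which is nonzero and of smaller degree.
\end{proof}

\subsection{Golod algebras}
Let $A$ be a DG algebra with $\Ho_0(A) = k$, and fix a homogeneous $k$-basis $\mathcal{B}$ of $\Ho_{\geq 1}(A)$. For a homogeneous element $a$, set $\bar{a} = (-1)^{\deg(a)+1}a$. A trivial Massey operation assigns to each nonempty word $\h = (h_1, \ldots, h_r)$ in $\mathcal{B}$ a homogeneous element $\mu(\h) \in A$ of positive degree, in such a way that $\mu(h)$ is a cycle representing $h$ and
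\begin{equation}\label{massey}
\partial \mu(h_1, \ldots, h_r) = \sum_{j=1}^{r-1} \overline{\mu(h_1, \ldots, h_j)}\, \mu(h_{j+1}, \ldots, h_r).
\end{equation}
If $\mu$ has been defined on all shorter words, then the right-hand side of \eqref{massey} is a cycle.

We use the following results of Golod, Gulliksen and Levin; see \cite{gul}, \cite[Theorem 1.5]{lev}, and also \cite[\S 5.2]{av} for regular $Q$.

\begin{theorem}\label{golod}
Let $R = Q/I$ with $I \subset \n^2$, and set $A = R \otimes \X$.
\begin{enumerate}
\item If $A$ admits a trivial Massey operation with values in $\n A$, then $Q \to R$ is a Golod homomorphism.
\item If $Q \to R$ is a Golod homomorphism, then $\Ho_{\geq 1}(A) \cdot \Ho_{\geq 1}(A) = 0$.
\end{enumerate}
\end{theorem}

The next lemma is standard when $Q$ is regular, and the general case is essentially contained in Avramov's theory of Golod homomorphisms \cite{av86}. We give a direct proof with chain derivations.

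\begin{lemma}\label{crit}
Let $R = Q/I$ with $I \subset \n^2$. Assume that the minimal free resolution $F$ of $R$ over $Q$ is a DG algebra with $F_{\geq 1} \cdot F_{\geq 1} \subset \n F$. Then $Q \to R$ is a Golod homomorphism.
\end{lemma}

\begin{proof}
Set $\Lambda = F \otimes k$ and $V = \Lambda_{\geq 1}$. The differential of $\Lambda$ is zero and $V^2 = 0$. There are surjective quasi-isomorphisms of DG algebras
\[
\Lambda \xleftarrow{\ p\ } F \otimes \X \xrightarrow{\ q\ } R \otimes \X = A.
\]
Let $\mathcal{B}$ be a homogeneous basis of $V$.

If $V = 0$, then $R = Q$. If $\dim_k V = 1$, then $I = (f)$ with $f \in \n^2$, and we choose $y \in \n\X_1$ with $\partial y = f$. The image of $y$ in $A$ is a cycle of square zero whose class spans $\Ho_{\geq 1}(A)$, so Theorem \ref{golod} applies. From now on assume that $\dim_k V \geq 2$.

We first construct a trivial Massey operation $\mu$ on $F \otimes \X$ such that $p\mu(h) = h$ for $h \in \mathcal{B}$, and $p\mu(\h) = 0$ for words of length at least two. Each $h$ lifts to a cycle. For a longer word, the right-hand side of \eqref{massey} is a cycle in $\ker p$, by induction and because $V^2 = 0$. Since $\ker p$ is acyclic, this cycle is the boundary of an element $\mu(\h) \in \ker p$.

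Extend each $\eta_j$ to the $F$-linear chain derivation $1 \otimes \eta_j$ of $F \otimes \X$. For a composite $\theta = \eta_{j_1} \cdots \eta_{j_s}$ and a word $\h$, let $c_\theta(\h) \in k$ be the component of $p\theta\mu(\h)$ in $\Lambda_0$.

\smallskip
\noindent{\bf Claim.} $c_\theta(\h) = 0$ for all $\theta$ and $\h$.
\smallskip

We argue by induction on $s$. For $s = 0$ the claim holds because $\mu(\h)$ has positive degree. Let $s \geq 1$ and $\h = (h_1, \ldots, h_r)$. Choose $h_{r+1} \in \mathcal{B}$ different from $h_1$, and apply $p\theta$ to the identity \eqref{massey} for the word $(h_1, \ldots, h_{r+1})$. The left-hand side becomes zero, since $p\theta$ commutes with the differentials up to sign. By the Leibniz rule, the right-hand side becomes a sum of terms
\[
\pm\, p\theta'\mu(\h') \cdot p\theta''\mu(\h'').
\]
Here $(\h', \h'')$ is a splitting of the word into two nonempty parts, and $\theta'$, $\theta''$ are the composites over complementary subsequences of $j_1, \ldots, j_s$.

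If both subsequences are nonempty, then both factors lie in $V$ by the induction hypothesis, and the term vanishes. If $\theta''$ is the identity, then the second factor is zero unless $\h'' = (h_{r+1})$. In that case the term equals $\pm c_\theta(\h)h_{r+1}$, because $V^2 = 0$. The terms where $\theta'$ is the identity are treated in the same way. We obtain
\[
\pm\, c_\theta(h_1, \ldots, h_r)\, h_{r+1} \pm c_\theta(h_2, \ldots, h_{r+1})\, h_1 = 0.
\]
As $h_1$ and $h_{r+1}$ are linearly independent, the claim follows.

Let $\tau(\h)$ be the image of $\mu(\h)$ in $k \otimes \X$. The component of $\theta(\tau(\h))$ in degree zero is $c_\theta(\h)$. The claim and Lemma \ref{der} therefore give $\tau(\h) = 0$, that is, $q\mu(\h) \in \n A$. Now apply Theorem \ref{golod} to the trivial Massey operation $q\mu$.
\end{proof}

\subsection{The pairing into the top degree}
For a $Q$-module $M$, we regard $\Tor^Q(M,k)$ as $\Ho(M \otimes \X)$. If $S$ is a quotient ring of $Q$, this makes $\Tor^Q(S,k)$ a graded algebra, and $S$-linear maps induce $\Tor^Q(S,k)$-linear maps. If $B$ is a DG algebra resolution of $S$ by free $Q$-modules, then the quasi-isomorphisms $S \otimes \X \leftarrow B \otimes \X \rightarrow B \otimes k$ identify the algebra $\Tor^Q(S,k)$ with $\Ho(B \otimes k)$. For $S = Q/J$ and $f \in J$, we write $[f]$ for the class of $f$ in $\Tor_1^Q(S,k) = J/\n J$.

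Fix ideals $\fa, \fb \subset \n$ and set $R = Q/\fa\fb$. For $a \in \fa$ consider the two $R$-linear maps
\[
\alpha \colon R \longrightarrow Q/\fb \qquad \text{and} \qquad \psi \colon Q/\fb \longrightarrow R,
\]
where $\alpha$ is the projection and $\psi$ is induced by multiplication by $a$. For $b \in \fb$ one has $\psi_*[b] = [ab]$. Since $\psi_*$ is $\Tor^Q(R,k)$-linear, it follows that
\begin{equation}\label{proj}
[ab] \cdot z = \psi_*\big([b] \cdot \alpha_*(z)\big) \qquad \text{for all } z \in \Tor^Q(R,k).
\end{equation}

The following lemma is the main step.

\begin{lemma}\label{key}
Assume that the minimal free resolution $F$ of $R$ has length at most three. Let $a \in \fa$, $b \in \fb$ and $z \in \Tor_2^Q(R,k)$ be such that $[ab] \cdot z \neq 0$. Then the following hold.
\begin{enumerate}
\item $\fb \subset (b) + \n\fa$.
\item There is an element $\omega \in F_3 \setminus \n F_3$ with $\partial \omega \in \big((b) + \n\fa\big)F_2$.
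\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a Tate resolution of $Q/\fb$ over $Q$. It is a DG algebra of free modules with $B_0 = Q$, and it need not be minimal or of finite length. Lift $\alpha$ and $\psi$ to chain maps $\alpha \colon F \to B$ and $\psi \colon B \to F$, with $\alpha_0$ the identity. Since $\partial(\fa B_1) = \fa\fb = \partial(F_1)$, we can choose the lifting so that $\alpha(F_1) \subset \fa B_1$.

Let $\tilde{z} \in F_2$ represent $z$, and set $\zeta = \alpha(\tilde{z}) \in B_2$. The minimality of $F$ gives
\begin{equation}\label{zeta}
\partial \zeta = \alpha(\partial \tilde{z}) \in \n\fa B_1.
\end{equation}
Choose $e \in B_1$ with $\partial e = b$, and put $\omega = \psi(e\zeta) \in F_3$. The images of $e$ and $\zeta$ in $B \otimes k$ are cycles representing $[b]$ and $\alpha_*(z)$. By \eqref{proj}, the image of $\omega$ in $F_3 \otimes k$ is $[ab] \cdot z$. Hence $\omega \notin \n F_3$. Moreover,
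\[
\partial \omega = \psi(b\zeta - e\,\partial\zeta) \in \big((b) + \n\fa\big)F_2
\]
by \eqref{zeta}. This proves (2).

As $\omega$ is part of a basis of $F_3$, there is a linear form $\varepsilon \colon F_3 \to Q$ with $\varepsilon(\omega) = 1$. Let $\lambda = \varepsilon\psi \colon B_3 \to Q$. Since $F_4 = 0$ and $\psi$ is a chain map, $\lambda$ vanishes on $\partial(B_4)$. Given $b' \in \fb$, choose $e' \in B_1$ with $\partial e' = b'$. Applying $\lambda$ to
\[
\partial(e e' \zeta) = b\, e'\zeta - b'\, e\zeta + e e'\, \partial\zeta
\]
and using $\lambda(e\zeta) = 1$, we get
\[
b' = b\,\lambda(e'\zeta) + \lambda(e e'\, \partial\zeta).
\]
The last term lies in $\n\fa$ by \eqref{zeta}. This proves (1).
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
\begin{proof}
Let $F$ be the minimal free resolution of $R$ and write $\Ho_i = \Tor_i^Q(R,k)$. We have $\Ho_i = 0$ for $i \geq 4$, and $\Ho_1$ is spanned by the classes $[ab]$ with $a \in \fa$ and $b \in \fb$. To prove (1), it is therefore enough to show that such a class annihilates $\Ho_1$ and $\Ho_2$.

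Since $\fa\fb \subset \n\fb$, the map $\alpha_*$ is zero on $\Ho_1$. Thus $[ab] \cdot \Ho_1 = 0$ by \eqref{proj}.

Suppose that $[ab] \cdot z \neq 0$ for some $z \in \Ho_2$. We apply Lemma \ref{key} twice, the second time with the two factors interchanged. This gives
\[
\fb \subset (b) + \n\fa \qquad \text{and} \qquad \fa \subset (a) + \n\fb.
\]
Hence $\fa + \fb = (a,b) + \n(\fa + \fb)$, and Nakayama's lemma yields $\fa + \fb = (a,b)$. By Lemma \ref{key}(2), there is an element $\omega$ of a basis of $F_3$ with $\partial\omega \in (a,b)F_2$.

Let $\p$ be a prime ideal minimal over $(a,b)$. By Krull's height theorem, $\dim Q_\p \leq 2$. The module $R_\p$ has finite projective dimension over $Q_\p$, so the Auslander--Buchsbaum formula gives $\pd_{Q_\p} R_\p \leq 2$. Therefore $\partial(F_2)_\p$ is free and the injection $(F_3)_\p \to (F_2)_\p$ splits. This is impossible, since it sends the basis element $\omega$ into $\p (F_2)_\p$. The statement (1) follows.

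A free resolution of length at most three of a cyclic module admits a DG algebra structure, by Buchsbaum and Eisenbud \cite[Proposition 1.3]{be}. For such a structure on $F$, the statement (1) says that $F_{\geq 1} \cdot F_{\geq 1} \subset \n F$. Since $\fa\fb \subset \n^2$, the statement (2) follows from Lemma \ref{crit}.

Finally, if $Q$ is regular of dimension at most three, then every $Q$-module has projective dimension at most three.
\end{proof}

\section{Complete intersection factors}

In this section $(Q,\n,k)$ is a regular local ring of dimension $n$. We write $K$ for the Koszul complex on a minimal generating set of $\n$. For $I \subset \n^2$ and $R = Q/I$, the complex $K^R = R \otimes K$ is the Koszul complex of $R$. For each $f \in \n$ we fix an element $e_f \in K_1$ with $\partial e_f = f$.

We detect nonzero products by means of inverse systems. The ring $P = \Z[x,y,u,v]$ acts on $D = \Z[X,Y,U,V]$ by contraction: $x \circ M = M/X$ if $X$ divides the monomial $M$, and $x \circ M = 0$ otherwise, and similarly for $y$, $u$, $v$. Once elements $x,y,u,v$ of $Q$ have been chosen, we use the same notation for a polynomial in $P$ and for its value in $Q$.

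\begin{lemma}\label{test}
Let $x,y,u,v$ be part of a system of parameters of $Q$, let $I \subset \n^2$ be an ideal and set $R = Q/I$. Assume that there are $\Phi \in D$ and $c \in P$ with the following properties.
\begin{enumerate}
\item $I \subset (\ann_P \Phi)\,Q$ and $c \circ \Phi = \pm 1$.
\item There are cycles $z, z' \in K^R_2$ with $zz' = \pm c\, e_x e_y e_u e_v$.
\end{enumerate}
Then $R$ is not a Golod ring.
\end{lemma}

\begin{proof}
Choose $N$ larger than every exponent occurring in $\Phi$. The monomials of $D$ with all exponents less than $N$ span a $P$-submodule. The assignment
\[
X^i Y^j U^l V^m \longmapsto x^{N-1-i} y^{N-1-j} u^{N-1-l} v^{N-1-m}
\]
identifies this submodule with $P/(x^N,y^N,u^N,v^N)$. Let $\Psi \in P$ represent the image of $\Phi$.

Complete $x,y,u,v$ to a system of parameters by elements $w_1, \ldots, w_{n-4}$, and set
\[
J = (x^N, y^N, u^N, v^N, w_1, \ldots, w_{n-4}) \subset Q.
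\]
The condition (1) gives $\Psi I \subset J$ and $c\Psi \equiv \pm(xyuv)^{N-1} \pmod{J}$.

Let $\kappa$ be the product of the standard basis elements of $K_1$, and define $\Delta \in Q$ by
\[
e_x e_y e_u e_v e_{w_1} \cdots e_{w_{n-4}} = \Delta \kappa.
\]
Then $(xyuv)^{N-1}\Delta$ is the determinant of a matrix expressing the generators of $J$ in terms of those of $\n$. By a result of Wiebe, such a determinant generates the socle of the complete intersection $Q/J$, cf. \cite[Corollary 2.3.10]{bh}. In particular $c\Delta\Psi \notin J$.

Consider the Artinian Gorenstein ring $S = Q/(J : \Psi)$. It is a quotient of $R$, the elements $w_i$ vanish in it, and $c\Delta$ does not. Each $e_{w_i}$ is a cycle in $S \otimes K$. If $zz'$ were a boundary in $K^R$, then
\[
zz' e_{w_1} \cdots e_{w_{n-4}} = \pm c\Delta\kappa
\]
would be a boundary in $S \otimes K$. This is a nonzero element of degree $n$, and there are no nonzero boundaries in that degree. Therefore $\Ho_2(K^R) \cdot \Ho_2(K^R) \neq 0$, and $R$ is not Golod by Theorem \ref{golod}(2).
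\end{proof}

\begin{lemma}\label{two}
Let $x,y,u,v$ be part of a system of parameters of $Q$. Set
\begin{gather*}
f = x^4 + yu^3 + uv^3, \qquad g = y^4 + xv^3 + u^3v,\\
\fb = (f,\ g,\ u^2v^2,\ xu^3,\ x^3u,\ yv^3,\ y^3v).
\end{gather*}
Then $R = Q/(x,y)\fb$ is not a Golod ring.
\end{lemma}

\begin{proof}
Let $I = (x,y)\fb$, $c = x^4y^4$ and
\[
\Phi = X^5V^3 - X^4Y^4 + Y^5U^3 - XUV^6 - YU^6V.
\]
Clearly $c \circ \Phi = -1$. None of the five monomial generators of $\fb$ divides a monomial of $\Phi$, so each of them annihilates $\Phi$. Further,
\[
f \circ \Phi = (XV^3 - Y^4) + (Y^4 - U^3V) - XV^3 = -U^3V.
\]
The involution $x \leftrightarrow y$, $u \leftrightarrow v$ fixes $\Phi$, interchanges $f$ and $g$, and permutes the monomial generators of $\fb$. Hence $g \circ \Phi = -UV^3$. Both results are annihilated by $x$ and $y$, so the first condition of Lemma \ref{test} holds.

Now put
\[
z = (x^4 e_x + xuv^2 e_v)\,e_u \qquad \text{and} \qquad z' = (y^4 e_y + yu^2v\, e_u)\,e_v.
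\]
In $K$ we have
\[
\partial z = (x^5 + xuv^3)\,e_u - x^4u\, e_x - xu^2v^2\, e_v.
\]
The first coefficient equals $x \cdot f - y \cdot xu^3$, and the other two are $x \cdot x^3u$ and $x \cdot u^2v^2$ up to sign. All three lie in $I$, so $z$ is a cycle in $K^R$. By symmetry, so is $z'$. Since $e_u^2 = e_v^2 = 0$, we get $zz' = x^4y^4\, e_x e_u e_y e_v$, and Lemma \ref{test} applies.
\end{proof}

\begin{lemma}\label{three}
Let $x,y,u,v$ be part of a system of parameters of $Q$. Set
\begin{gather*}
f_1 = x^6 + xu^5, \qquad f_2 = y^6 + xv^5, \qquad f_3 = u^5v - x^2u^4,\\
\fb = (f_1,\ f_2,\ f_3,\ u^6,\ x^5u,\ yv^5,\ y^5v).
\end{gather*}
Then $R = Q/(x,y,u)\fb$ is not a Golod ring.
\end{lemma}

\begin{proof}
Let $I = (x,y,u)\fb$, $c = x^6y^6$ and
\[
\Phi = X^6Y^6 - X^7V^5 - XY^6U^5 + X^2U^5V^5 + U^6V^6 + X^4U^4V^4.
\]
We have $c \circ \Phi = 1$, and
\begin{align*}
f_1 \circ \Phi &= (Y^6 - XV^5) + (-Y^6 + XV^5) = 0,\\
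f_2 \circ \Phi &= (X^6 - XU^5) + (-X^6 + XU^5) = 0,\\
f_3 \circ \Phi &= (X^2V^4 + UV^5) - (UV^5 + X^2V^4) = 0.
\end{align*}
The monomials $x^5u$, $yv^5$ and $y^5v$ annihilate $\Phi$. Finally $u^6 \circ \Phi = V^6$, which is annihilated by $x$, $y$ and $u$. So the first condition of Lemma \ref{test} holds.

Put $z = (x^6 e_x + u^6 e_v)\,e_u$ and $z' = y^6 e_y e_v$. Then
\[
\partial z = (x^7 + u^6v)\,e_u - x^6u\, e_x - u^7 e_v \qquad \text{and} \qquad \partial z' = y^7 e_v - y^6v\, e_y.
\]
All the coefficients lie in $I$, because
\begin{gather*}
x^7 + u^6v = x \cdot f_1 + u \cdot f_3, \qquad x^6u = x \cdot x^5u, \qquad u^7 = u \cdot u^6,\\
y^7 = y \cdot f_2 - x \cdot yv^5, \qquad y^6v = y \cdot y^5v.
\end{gather*}
Thus $z$ and $z'$ are cycles in $K^R$. Their product is $x^6y^6\, e_x e_u e_y e_v$, and Lemma \ref{test} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
\begin{proof}
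Assume (2). If $n \leq 3$, then (1) is part of Theorem \ref{main1}. The case $h = 1$ is Example (1), and we recall the argument. Let $\fa = (a)$ and $R = Q/a\fb$. For $i \geq 0$, the connecting map and division by $a$ give isomorphisms
\[
\Ho_{i+1}(K^R) \cong \Ho_i(a\fb K) \cong \Ho_i(\fb K).
\]
Up to sign, the class of a cycle $\beta \in \fb K$ corresponds to the class of $\beta e_a$. The cycles $\beta e_a$ lie in $\n K^R$, and the product of any two of them is zero. They define a trivial Massey operation which vanishes on words of length at least two. So $R$ is Golod by Theorem \ref{golod}.

Now assume that $n \geq 4$ and $h \geq 2$. Extend the regular sequence generating $\fa$ to a system of parameters, and call its first four members $x,y,u,v$. If $h = 2$, then $\fa = (x,y)$ and Lemma \ref{two} shows that (1) fails. If $h = 3$, then $\fa = (x,y,u)$ and we use Lemma \ref{three}.

For $h \geq 4$ we follow De Stefani \cite{ds} and VandeBogert \cite{vdb}, and take $\fb = (x^2,y^2,u^2,v^2)$. The elements $z = xy\,e_xe_y$ and $z' = uv\,e_ue_v$ are cycles modulo $\fa\fb$. Lemma \ref{test} applies with $\Phi = XYUV$ and $c = xyuv$.
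\end{proof}

\section{Consequences and known results}

We first record the effect of Theorem \ref{main1} on Poincar\'e series. For this we need a theorem of Levin, cf. \cite[Proposition 5.18]{akm}. It states that if $Q \to R$ is a surjective Golod homomorphism from a local complete intersection of embedding dimension $n$, then there is a polynomial $d_R(t)$ with $d_R(t)P^R_k(t) = (1+t)^n$ and $d_R(t)P^R_M(t) \in \Z[t]$ for every finitely generated $R$-module $M$.

\begin{corollary}\label{series}
Let $(Q,\n,k)$ be a local complete intersection, let $\fa, \fb \subset \n$ be ideals and set $R = Q/\fa\fb$. If $\pd_Q R \leq 3$, then the Poincar\'e series of finitely generated $R$-modules are rational and share a denominator.

Assume further that $Q$ is regular of dimension $n$ and that $\fa\fb \neq 0$. Let $r$ be the minimal number of generators of $\fa\fb$ and let $\ell = \dim_k \Tor_3^Q(R,k)$. Then
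\[
P^R_k(t) = \frac{(1+t)^n}{1 - rt^2 - (r + \ell - 1)t^3 - \ell t^4},
\]
and the denominator displayed here is a common denominator.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main1} and Levin's theorem. In the regular case $R$ has rank zero over $Q$, so the alternating sum of its Betti numbers vanishes. Hence $P^Q_R(t) = 1 + rt + (r + \ell - 1)t^2 + \ell t^3$, and the formula is the one defining a Golod ring.
\end{proof}

A graded quotient of a polynomial ring is Golod exactly when its localization at the homogeneous maximal ideal is Golod. Theorem \ref{main1} and the Auslander--Buchsbaum formula therefore give the following.

\begin{corollary}\label{graded}
Let $Q$ be a regular local ring, or a polynomial ring in finitely many variables over a field. Let $I$ be a product of at least two proper ideals, homogeneous in the second case. If $\dim Q - \depth Q/I \leq 3$, then $Q/I$ is a Golod ring.
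\end{corollary}

This contains Examples (3) and (4). In codepth at most three, it also extends Example (2) to positive and mixed characteristic and to ideals which are not homogeneous.

\begin{remark}
Increasing the number of factors does not help in dimension four. Let $Q$ be regular with $\n = (x,y,u,v)$ and $\dim Q = 4$, and let $s \geq 2$. The ideal $(x^s,y^s,u^s,v^s)\,\n^{s-1}$ is a product of $s$ proper ideals. It is not Golod, by Lemma \ref{test} with
\[
\Phi = (XYUV)^{s-1}, \quad c = (xyuv)^{s-1}, \quad z = (xy)^{s-1}e_xe_y, \quad z' = (uv)^{s-1}e_ue_v.
\]
\end{remark}

\begin{remark}
Theorem \ref{main2} concerns complete intersection factors. In dimension at least four, we do not determine which other ideals of height two or three have only Golod multiples.
\end{remark}

\end{document}
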